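\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\height}{ht}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sO}{\mathcal O}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{COR}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
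\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Du Bois complexes of varieties with an endomorphism]
{Du Bois complexes of varieties with a finite endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a finite surjective endomorphism of a normal complex
variety is \'etale at every generic point of the locus where the variety
fails to be pre-$m$-Du Bois. It follows that normal projective varieties
with a polarized or int-amplified endomorphism are pre-$m$-Du Bois for
all $m$, and so are normal isolated singularities with a non-invertible
finite self-map. This answers a question of Kawakami, Witaszek and
Yoshikawa, who treated contracting endomorphisms of isolated
singularities. We also determine the isolated complete intersection
singularities of dimension at least three that have a non-invertible
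finite self-map.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
All varieties in this paper are defined over $\C$.
The Du Bois complex of a variety $X$ has graded pieces
$\DB^i_X\in D^b_{\mathrm{coh}}(X)$, which take the place of the sheaves
of $i$-forms in the Hodge theory of singular spaces \cite{DB81}.
As in \cite{SVV23}, we call $X$ \textit{pre-$m$-Du Bois} at a point $x$ if
\[
 \mathcal H^j(\DB^i_X)_x=0\qquad\text{for all $j>0$ and $0\le i\le m$}.
\]
The points where this fails form a closed subset $\Sigma_m(X)$.
When $X$ is normal, $\Sigma_0(X)$ is the non-Du Bois locus.

A non-invertible endomorphism limits the singularities that a variety
can have. Wahl \cite{Wah90} showed that a normal surface singularity
with such an endomorphism is log canonical, and Boucksom, de Fernex and
Favre \cite{BdFF12} extended this to isolated $\mathbb Q$-Gorenstein
singularities. Broustet and H\"oring \cite{BH14} treated non-isolated
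$\mathbb Q$-Gorenstein singularities; see \cite{Yos22} for a valuative
version without the $\mathbb Q$-Gorenstein hypothesis.
These theorems concern the canonical class, and they give information
only about $\DB^0_X$.

Kawakami, Witaszek and Yoshikawa \cite{KWY26} raised the question of
whether endomorphisms also control the higher pieces $\DB^i_X$.
They proved that a normal isolated singularity $(R,\m)$ is
pre-$m$-Du Bois for all $m$ if it has a finite endomorphism $\varphi$
which is \textit{contracting}, meaning that
$\varphi^e(\m)\subseteq\m^2$ for some $e$.
Their method also applies to a non-isolated singular locus, provided it
lies in a totally invariant subset along which the map is contracting
and which is already known to be pre-$m$-Du Bois
\cite[Theorem~3.1]{KWY26}.

Our first result answers the question for all normal varieties and all
finite surjective endomorphisms.

\begin{theo}\label{thm:main-global}
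Let $f\colon X\to X$ be a finite surjective endomorphism of a normal
variety, let $m\ge0$, and let $Z$ be an irreducible component of
$\Sigma_m(X)$. Then $f$ is \'etale at the generic point of $Z$, and some
iterate $g$ of $f$ satisfies
\[
 g^{-1}(Z)=Z,\qquad \deg(g|_Z)=\deg g.
\]
\end{theo}

The form of this statement follows the theorem of \cite{BH14} on the
non-log canonical locus. Components as in the theorem do occur: take
$X=Y\times\mathbb P^1$ with $Y$ an arbitrary normal variety, and
$f(y,t)=(y,t^2)$.
They cannot occur if $X$ is projective and $f$ is \textit{int-amplified},
that is, if $f^*H-H$ is ample for some ample Cartier divisor $H$
\cite{Men20}. This class contains all polarized endomorphisms.

\begin{COR}\label{cor:main-projective}
Let $X$ be a normal projective variety with an int-amplified
endomorphism. Then the following hold.
\begin{enumerate}[(1)]
\item $X$ is pre-$m$-Du Bois for every $m\ge0$. In particular, $X$ has
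Du Bois singularities.
\item $\mathbb H^j(X,\DB^i_X\otimes L)=0$ for all $i\ge0$, all $j>0$, and
every ample line bundle $L$.
\item If $X$ has rational singularities, then there is a spectral sequence
\[
 E_1^{i,j}=H^j(X,\Omega_X^{[i]})\Longrightarrow H^{i+j}(X,\C),
\]
and it degenerates at $E_1$.
\end{enumerate}
\end{COR}

No assumption is made on $K_X$. For toric varieties, (1) goes back to
\cite{GNPP88}. Kawakami and Totaro \cite{KTo25} proved the analogue of
(2) for the reflexive differentials $\Omega_X^{[i]}$.

Theorem~\ref{thm:main-global} is deduced from a local statement, in
which the endomorphism need only exist formally.

\begin{theo}\label{thm:main-local}
Let $(R,\m)$ be a normal local ring essentially of finite type over $\C$
whose punctured spectrum is pre-$m$-Du Bois. Suppose that the completion
$\widehat R$ has a finite endomorphism $\varphi$ with
$\varphi(\m)\widehat R\ne\m\widehat R$.
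Then $R$ is pre-$m$-Du Bois.
\end{theo}

\begin{COR}\label{cor:main-isolated}
Let $x$ be an isolated singular point of a normal variety $X$.
If the analytic germ $(X,x)$ has a non-invertible finite holomorphic
self-map, then $X$ is pre-$m$-Du Bois at $x$ for every $m\ge0$.
\end{COR}

In other words, all the Du Bois invariants of Steenbrink \cite{Ste97}
vanish for such a germ. Corollary~\ref{cor:main-isolated} removes the
contraction hypothesis from \cite[Theorem~1.1]{KWY26} at closed points,
and Theorem~\ref{thm:main-local} does so in general.

We outline the proof of Theorem~\ref{thm:main-local}.
For $j>0$ and $i\le m$, the module $\mathcal H^j(\DB^i_R)$ has finite
length. As in \cite{KWY26}, the trace map of Kim \cite{Kim25} shows that
$\varphi$ acts injectively on it, so it suffices to prove that the action
is nilpotent. This takes two steps.
First, we show that the pullback of a cohomology class of the Du Bois
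complex depends $\m$-adically continuously on the map along which it is
pulled back.
Second, after enlarging the residue field, we find a retract $A$ of
$\widehat R$ such that high iterates of $\varphi$ are close to
homomorphisms that factor through $A$. The finiteness of $\varphi$ forces
the closed fibre of $\Spec\widehat R\to\Spec A$ to have the expected
dimension. Consequently, $A$ inherits the pre-$m$-Du Bois property from
the generic point of this fibre, which lies in the punctured spectrum.
Homomorphisms that factor through $A$ therefore act by zero, and by
continuity so do high iterates of $\varphi$.

Our last result applies these theorems to complete intersections.

\begin{samepage}
\begin{theo}\label{thm:main-ci}
\leavevmode
\begin{enumerate}[(1)]
\item An isolated complete intersection singularity of dimension $d\ge3$
has a non-invertible finite holomorphic self-map if and only if it is
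smooth or is the three-dimensional ordinary double point.
\item Let $X$ be a normal projective local complete intersection with an
int-amplified endomorphism. Then every irreducible component of the
singular locus of $X$ has codimension two or three. Along a component of
codimension three, a general transversal slice is an ordinary double
point.
\end{enumerate}
\end{theo}
\end{samepage}

The list in (1) is the one found by Kawakami and Takamatsu \cite{KT26}
for Frobenius liftable isolated complete intersections in positive
characteristic; see also \cite{KW24}. The last step of our proof uses
their count of generators for the image of the Jacobian matrix.
Part (2) extends the theorem of Beauville \cite{Bea01} on endomorphisms
of smooth hypersurfaces to hypersurfaces that are smooth in codimension
three (Corollary~\ref{ci:hypersurface}).

\subsection*{Notation and conventions}
A variety is an integral separated scheme of finite type over $\C$.
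Rings are $\C$-algebras, and ring homomorphisms are $\C$-linear.
Local rings are Noetherian, and $\m_A$ is the maximal ideal of a local
ring $A$. We write $\Omega^i_B$ for the module of K\"ahler $i$-forms over
$\C$, even when $B$ is complete.

For a sequence $y=(y_1,\ldots,y_s)$ in a ring $S$, let $K(y^n)$ be the
Koszul complex on $y_1^n,\ldots,y_s^n$, placed in degrees $-s,\ldots,0$.
Its term of degree zero gives a map $C\to K(y^n)\otimes_SC$ for every
complex $C$ of $S$-modules. The transition map $K(y^{2n})\to K(y^n)$ is
the identity in degree zero and multiplies the basis vector indexed by
$\Lambda\subseteq\{1,\ldots,s\}$ by $\prod_{l\in\Lambda}y_l^n$.

\section{Du Bois cohomology of rings}\label{sec:preliminaries}

We will need to pull back cohomology classes along homomorphisms of
complete local rings. For this reason we extend the cohomology of the
Du Bois complex to all $\C$-algebras.

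\subsection{The definition}

Equip the category of separated schemes of finite type over $\C$ with
the h-topology. Finite Zariski coverings and proper surjections are
h-coverings, and every h-covering has a finite refinement.
By resolution of singularities, every object is covered by smooth
connected affine schemes. Let $\Omega^i_h$ be the sheafification of
$T\mapsto\Gamma(T,\Omega^i_T)$. By
\cite[Theorem~3.6, Corollary~6.5 and Theorem~7.12]{HJ14}, we have
\[
 R\Gamma_h(T,\Omega^i_h)\simeq R\Gamma(T_{\red},\DB^i_{T_{\red}}).
\]
For $T$ smooth and affine, this is the module $\Gamma(T,\Omega^i_T)$ in
degree zero.

\begin{defn}\label{pre:definition}
For each $i$, fix a resolution $\Omega^i_h\to\mathcal I^\bullet$ by
injective $\Omega^0_h$-modules.
If $B$ is a $\C$-algebra of finite type, put
$\sC^i(B)=\Gamma(\Spec B,\mathcal I^\bullet)$.
For an arbitrary $\C$-algebra $S$, put
\[
 \sC^i(S)=\varinjlim_B\sC^i(B),\qquad \sH^{i,j}(S)=H^j(\sC^i(S)),
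\]
where $B$ runs through the subalgebras of $S$ of finite type.
\end{defn}

Thus $\sC^i(S)$ is a complex of $S$-modules, functorial in $S$.
Algebras of finite type over $\C$ are finitely presented, so $\sC^i$ and
$\sH^{i,j}$ commute with filtered colimits.
If $g\colon S\to S'$ is a homomorphism and $\xi\in\sH^{i,j}(S)$, we write
$g(\xi)$ for the image of $\xi$ in $\sH^{i,j}(S')$.
For a point $x$ of a variety $X$, we have
\[
 \sH^{i,j}(\sO_{X,x})=\mathcal H^j(\DB^i_X)_x.
\]
These modules are finitely generated and vanish for large $j$.

\subsection{Finite extensions}

\begin{lem}\label{pre:finite}
Let $S\subseteq S'$ be a finite extension of domains, with $S$ normal.
Then $\sH^{i,j}(S)\to\sH^{i,j}(S')$ is injective for all $i$ and $j$.
\end{lem}

\begin{proof}
If $\pi\colon Y\to X$ is a finite surjective morphism of normal
varieties, then $\DB^i_X\to\pi_*\DB^i_Y$ has a left inverse
\cite[Corollary~1.3]{Kim25}; the Galois case goes back to \cite{DB81}.
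This proves the lemma when $S$ is of finite type, because we may replace
$S'$ by its normalization.

In general, let $B\subseteq S$ be of finite type, and suppose that
$\xi\in\sH^{i,j}(B)$ maps to zero in $\sH^{i,j}(S')$.
Then $\xi$ maps to zero in $\sH^{i,j}(B[b_1,\ldots,b_r])$ for some
$b_l\in S'$. Adjoin to $B$ the coefficients of integral equations for the
$b_l$ over $S$, and let $B_1$ be the normalization of the resulting
algebra. Since $S$ is normal, $B_1\subseteq S$.
The extension $B_1\subseteq B_1[b_1,\ldots,b_r]$ is finite, so the first
case shows that $\xi$ maps to zero in $\sH^{i,j}(B_1)$.
\end{proof}

We use two facts about regular homomorphisms of Noetherian rings.
By Popescu's theorem, such a homomorphism is a filtered colimit of smooth
ones \cite[Tag 07GC]{Stacks}. A flat local homomorphism of complete local
rings with geometrically regular closed fibre is regular
\cite[Tag 07PM]{Stacks}.

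\begin{lem}\label{pre:same-dimension}
Let $A\to T$ be a local homomorphism of complete normal local rings.
Suppose that the residue field of $A$ is algebraically closed, that
$\m_AT$ is $\m_T$-primary, and that $\dim A=\dim T$.
Then $\sH^{i,j}(A)\to\sH^{i,j}(T)$ is injective for all $i$ and $j$.
\end{lem}

\begin{proof}
Write $A=\kappa[[x_1,\ldots,x_n]]/\mathfrak b$, where $\kappa$ is a
coefficient field. In characteristic zero, the image of $\kappa$ is
contained in a coefficient field $L$ of $T$. Hence $A\to T$ factors through
\[
 A_L=L[[x_1,\ldots,x_n]]/\mathfrak bL[[x_1,\ldots,x_n]].
\]
The map $A\to A_L$ is flat with closed fibre $L$, and so it is regular.
In particular, $A_L$ is a normal domain of dimension $\dim A$.
Since $T/\m_AT$ has finite dimension over $L$, the map $A_L\to T$ is
finite. It is injective because the dimensions agree.
By Lemma~\ref{pre:finite}, it remains to treat $A\to A_L$.

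Write $A_L$ as a filtered colimit of smooth $A$-algebras $A'$.
The closed fibre of each $A'$ is nonempty, so it has a $\kappa$-point.
By Hensel's lemma, this point lifts to an $A$-algebra homomorphism
$A'\to A$. Thus $\sH^{i,j}(A)\to\sH^{i,j}(A')$ is injective, and we pass
to the colimit.
\end{proof}

\subsection{Regular homomorphisms}

\begin{lem}\label{pre:regular}
Let $R$ be essentially of finite type over $\C$, and let $R\to S$ be a
regular homomorphism of Noetherian rings. Then $\sC^i(S)$ is
quasi-isomorphic to a finitely filtered complex whose graded pieces are
quasi-isomorphic to
\[
 \sC^{i-a}(R)\otimes_R\Omega^a_{S/R},\qquad 0\le a\le i.
\]
The piece with $a=0$ is a subcomplex, and its inclusion is the natural
map $\sC^i(R)\otimes_RS\to\sC^i(S)$.
Each $\Omega^a_{S/R}$ is flat over $R$.
\end{lem}

\begin{proof}
Suppose first that $R$ is of finite type. Choose an h-hypercovering
$\Spec R_\bullet\to\Spec R$ whose terms are smooth and affine.
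If $S$ is smooth over $R$, then $\Spec(R_\bullet\otimes_RS)$ is an
h-hypercovering of $\Spec S$ with smooth affine terms.
We therefore have quasi-isomorphisms
\[
 \sC^i(S)\longrightarrow\operatorname{Tot}\sC^i(R_\bullet\otimes_RS)
 \longleftarrow\Omega^i_{R_\bullet\otimes_RS},
\]
natural in $S$. The exact sequences of projective modules
\[
 0\longrightarrow\Omega^1_{R_n}\otimes_RS\longrightarrow
 \Omega^1_{R_n\otimes_RS}\longrightarrow
 R_n\otimes_R\Omega^1_{S/R}\longrightarrow0
\]
induce a natural filtration of $\Omega^i_{R_\bullet\otimes_RS}$ with
graded pieces $\Omega^{i-a}_{R_\bullet}\otimes_R\Omega^a_{S/R}$.
This proves the lemma for smooth $S$. The case of a regular homomorphism
follows from Popescu's theorem by taking the colimit.

If $R$ is a localization of an algebra $B$ of finite type, apply what we
have proved to $B\to R$ and to $B\to S$, using $\Omega^1_{R/B}=0$.
\end{proof}

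\begin{cor}\label{pre:ascent}
Let $R$ be a local ring of a variety, and let $R\to S$ be a regular local
homomorphism.
\begin{enumerate}[(1)]
\item If $R$ is pre-$m$-Du Bois, then $\sH^{i,j}(S)=0$ for $i\le m$ and
$j>0$.
\item If $S$ is the henselization of $R$, then
$\sH^{i,j}(S)=\sH^{i,j}(R)\otimes_RS$ for all $i$ and $j$.
\end{enumerate}
\end{cor}

\begin{proof}
By flatness, the graded pieces in Lemma~\ref{pre:regular} have cohomology
$\sH^{i-a,j}(R)\otimes_R\Omega^a_{S/R}$. In (2), we have
$\Omega^1_{S/R}=0$.
\end{proof}

\subsection{Cohomology of finite length}

The next lemma says that classes supported at the closed point are
detected by a single Koszul complex.

\begin{lem}\label{pre:finite-length}
Let $(R,\m)$ be a local ring of a variety, with pre-$m$-Du Bois punctured
spectrum, and let $y_1,\ldots,y_s$ generate $\m$.
Let $R\to S$ be a regular local homomorphism such that $S/\m S$ is an
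algebraic field extension of $R/\m$. Fix $i\le m$ and $j>0$. Then
\[
 \sH^{i,j}(R)\otimes_RS\simeq\sH^{i,j}(S),
\]
and for all large $k$ the map
$\sH^{i,j}(S)\to H^j\bigl(K(y^k)\otimes_S\sC^i(S)\bigr)$ is injective.
\end{lem}

\begin{proof}
The modules $\sH^{a,j}(R)$ with $a\le m$ have finite length.
Choose a bounded above complex $F$ of finite free $R$-modules
quasi-isomorphic to $\sC^i(R)$, and let $Z^j\subseteq F^j$ be the module
of cocycles. Suppose that the class of $z\in Z^j$ maps to zero in
$H^j(K(y^k)\otimes F)$. Then it maps to zero in $H^j(F/\m^kF)$.
By the Artin--Rees lemma,
\[
 z\in dF^{j-1}+(\m^kF^j\cap Z^j)\subseteq dF^{j-1}+\m^{k-c}Z^j
\]
for a constant $c$ and all $k\ge c$.
Since $H^j(F)$ has finite length, $z$ is a coboundary once $k$ is large.
Fix such a $k$. By flatness, the left vertical map in
\[
\begin{array}{ccc}
 \sH^{i,j}(R)\otimes_RS&\longrightarrow&\sH^{i,j}(S)\\[2pt]
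 \big\downarrow&&\big\downarrow\\[2pt]
 H^j\bigl(K(y^k)\otimes_R\sC^i(R)\bigr)\otimes_RS&\longrightarrow&
 H^j\bigl(K(y^k)\otimes_S\sC^i(S)\bigr)
\end{array}
\]
is injective.

The hypothesis on $S/\m S$ gives $\Omega^1_{S/R}\otimes_RR/\m=0$.
Hence $N\otimes_R\Omega^a_{S/R}=0$ for all $a\ge1$ and all $R$-modules
$N$ of finite length. Consider the graded pieces with $a\ge1$ in
Lemma~\ref{pre:regular}. They have no cohomology in degree $j$, so the
top map is surjective. They become acyclic after tensoring with $K(y^k)$,
because $K(y^k)\otimes_R\sC^{i-a}(R)$ has cohomology of finite length.
So the bottom map is bijective.
It follows that the top map is bijective and the right map is injective.
\end{proof}

\section{Continuity of pullback}\label{sec:continuity}

In this section we compare the images of a class under two homomorphisms
that are congruent modulo a large power of an ideal.
The homomorphisms need not be injective, and the required power does not
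depend on them.

\begin{prop}\label{cont:main}
Let $B$ be a $\C$-algebra of finite type, let $\xi\in\sH^{i,j}(B)$, and
let $s,k\ge1$. There is an integer $M$ with the following property.
Let $S$ be a $\C$-algebra, let $y_1,\ldots,y_s\in S$, and let
$g,g'\colon B\to S$ be homomorphisms that are congruent modulo
$(y_1,\ldots,y_s)^M$. Then $g(\xi)-g'(\xi)$ maps to zero in
$H^j\bigl(K(y^k)\otimes_S\sC^i(S)\bigr)$.
\end{prop}

The proof uses two lemmas on h-sheaves. We write $W_h$ for the h-site of
schemes over $W$.

\begin{lem}\label{cont:divisible}
Let $W$ be an affine scheme of finite type, and let $V\subseteq W$ be the
closed subscheme defined by an ideal $\fd$.
For $q\ge1$, let $\mathcal G_q\subseteq\Omega^i_h$ be the abelian
subsheaf on $W_h$ generated by the sections
\[
 c\,\omega\in\Omega^i_h(T),\qquad
 T\text{ affine},\quad \omega\in\Omega^i_h(T),\quad
 c\in\sO(T),\quad c^q\in\fd\,\sO(T).
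\]
If $\eta\in H^j_h(W,\Omega^i_h)$ restricts to zero on $V$, then $\eta$
lies in the image of $H^j_h(W,\mathcal G_q)$ for some $q$.
\end{lem}

\begin{proof}
For $T$ over $W$, put $T_V=T\times_WV$.
Call $T$ \emph{good} if it is smooth, connected and affine, and if
$(T_V)_{\red}$ is either $T$ or a simple normal crossing divisor
$E=\{x_1\cdots x_r=0\}$, where $r\ge0$ and each $x_l\in\sO(T)$ defines a
smooth divisor. Every object of $W_h$ is covered by good ones.
In the second case we have
\[
 \DB^i_E\simeq\Omega^i_T/\Omega^i_T(\log E)(-E);
\]
see \cite[Section~7.3]{PS08}.
Thus, for every good $T$, the map $\Omega^i_h(T)\to\Omega^i_h(T_V)$ is
surjective, and $H^l_h(T_V,\Omega^i_h)=0$ for $l>0$.
Let $\iota\colon V\to W$ be the inclusion. We obtain an exact triangle
\[
 \mathcal G\longrightarrow\Omega^i_h\longrightarrow
 R\iota_*\Omega^i_h\xrightarrow{\ +1\ }
\]
on $W_h$, where $\mathcal G(T)$ is the kernel of
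$\Omega^i_h(T)\to\Omega^i_h(T_V)$.
Hence $\eta$ comes from $H^j_h(W,\mathcal G)$.

We claim that $\mathcal G$ is contained in the increasing union of the
$\mathcal G_q$. Let $T$ be good. If $(T_V)_{\red}=T$, then
$\mathcal G(T)=0$. Otherwise,
\[
 \mathcal G(T)=x_1\cdots x_r\,\Gamma(T,\Omega^i_T(\log E)).
\]
Let $T'\to T$ be the finite covering given by $u_l^2=x_l$ for
$1\le l\le r$, and put $c=u_1\cdots u_r$.
Then $T'$ is smooth and $E'=\{c=0\}$ has simple normal crossings.
The pullback of a section of $\mathcal G(T)$ lies in
\[
 c^2\,\Gamma(T',\Omega^i_{T'}(\log E'))\subseteq
 c\,\Gamma(T',\Omega^i_{T'}).
\]
Some power of $c$ belongs to $\fd\,\sO(T')$, and the claim follows.
Since every h-covering has a finite refinement, h-cohomology commutes
with filtered colimits of sheaves. This proves the lemma.
\end{proof}

The second lemma is a uniform version, for h-sheaves, of the familiar
fact that the higher Koszul homology of a Noetherian ring forms a
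pro-zero system \cite[Expos\'e~II]{SGA2}.

\begin{lem}\label{cont:koszul}
Let $Y$ be an affine scheme of finite type, and let
$y_1,\ldots,y_s\in\sO(Y)$. For $n\ge1$, consider the subsheaf
$\mathcal F_n=\sum_ly_l^n\,\Omega^i_h$ of $\Omega^i_h$ on $Y_h$.
If $N=2^sk$, then the composite
\[
 \mathcal F_N\longrightarrow\Omega^i_h\longrightarrow
 K(y^k)\otimes\Omega^i_h
\]
is zero in the derived category of abelian sheaves on $Y_h$.
\end{lem}

\begin{proof}
Call $T\to Y$ \emph{adapted} if $T$ is smooth, connected and affine, and
the ideal $(y_1,\ldots,y_s)\sO(T)$ is generated by one of the $y_l$.
The ideal is allowed to be zero.
Every object of $Y_h$ is covered by adapted ones: on each irreducible
component where the ideal is nonzero, blow it up, and then resolve the
singularities.

Put $\mathcal L_n=K(y^n)\otimes\Omega^i_h$.
We claim that $\mathcal L_{2n}\to\mathcal L_n$ is zero on the cohomology
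sheaves of negative degree.
Let $T$ be adapted, say with generator $y_1$, and let $z$ be a cycle of
negative degree in $\mathcal L_{2n}(T)$.
If $y_1=0$ on $T$, then the image of $z$ is zero.
Otherwise the image has the form $y_1^nz'$, because each $y_l$ is
divisible by $y_1$. The module $\Omega^i_h(T)=\Gamma(T,\Omega^i_T)$ is
torsion-free, so $z'$ is a cycle.
Multiplication by $y_1^n$ is null-homotopic on $K(y^n)$, and therefore
$y_1^nz'$ is a boundary. This proves the claim.

Since $\mathcal H^0(\mathcal L_N)=\Omega^i_h/\mathcal F_N$, the map
$\mathcal F_N\to\mathcal L_N$ factors through $\tau_{\le-1}\mathcal L_N$.
The map $\tau_{\le-1}\mathcal L_N\to\tau_{\le-1}\mathcal L_k$ is a
composite of $s$ maps that vanish on cohomology sheaves, between
complexes with cohomology in the $s$ degrees $-s,\ldots,-1$.
Such a composite is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont:main}]
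Let $W=\Spec(B\otimes_\C B)$, and let $V$ be the diagonal, with ideal
$\fd$. The class $\eta=\mathrm{pr}_1^*\xi-\mathrm{pr}_2^*\xi$ restricts
to zero on $V$. Choose $q$ as in Lemma~\ref{cont:divisible}, and put
$N=2^sk$ and $M=qN$.

Let $S$, $y$, $g$ and $g'$ be as in the statement.
The congruence can be checked on finitely many generators of $B$, so we
may replace $S$ by a subalgebra of finite type.
Then $(g,g')$ defines a morphism $Y=\Spec S\to W$ such that
$\fd S\subseteq(y_1,\ldots,y_s)^M$, and the pullback of $\eta$ is
$g(\xi)-g'(\xi)$.

We claim that $\mathcal G_q|_{Y_h}\subseteq\mathcal F_N$.
It suffices to consider a section $c\,\omega$ with $c^q\in\fd\,\sO(T)$,
where $T\to Y$ is adapted, say with generator $y_1$.
Then $c^q\in y_1^{qN}\sO(T)$. Since $\sO(T)$ is a normal domain, we get
$c\in y_1^N\sO(T)$, as required.
Thus $g(\xi)-g'(\xi)$ comes from $H^j_h(Y,\mathcal F_N)$.
By Lemma~\ref{cont:koszul}, it maps to zero in
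\[
 \mathbb H^j_h\bigl(Y,K(y^k)\otimes\Omega^i_h\bigr)
 =H^j\bigl(K(y^k)\otimes_S\sC^i(S)\bigr).\qedhere
\]
\end{proof}

\section{Finite endomorphisms of complete local rings}\label{sec:complete}

\begin{notation}\label{loc:setup}
In this section, $(S,\m)$ is a complete normal local ring, and
$\varphi\colon S\to S$ is a finite endomorphism that induces an
automorphism of the residue field $\kappa$.
The domain $S$ is finite over $S/\ker\varphi$, so $\varphi$ is injective.
\end{notation}

\subsection{The invertible part}

Fitting's lemma separates the directions in which $\varphi$ is invertible
from those in which it contracts. This is a formal counterpart of the
invariant manifolds of local dynamics.

\begin{lem}\label{loc:fitting}
There is a decomposition $S=A\oplus I$, where $A$ is a $\C$-subalgebra
and $I\subseteq\m$ is an ideal, with the following properties.
\begin{enumerate}[(1)]
\item $\varphi$ restricts to an automorphism $\alpha$ of $A$.
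\item For every $M$, we have $\varphi^e(I)\subseteq\m^M$ for all large $e$.
\item $A$ is a complete normal local ring with residue field $\kappa$,
and $\m=\m_A\oplus I$.
\item If $\varphi$ is not an automorphism, then $\dim A<\dim S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be an abelian group with an endomorphism $\varphi$.
Consider the condition that $N\to N[\varphi^{-1}]$ be surjective, with
kernel annihilated by a power of $\varphi$.
It is equivalent to having $N=\varphi^e(N)\oplus\ker\varphi^e$ for large
$e$, with $\varphi$ bijective on the first summand.
By the snake lemma, the condition is stable under extensions.
It holds for $\m^l/\m^{l+1}$, because this is a finite-dimensional vector
space on which $\varphi$ is semilinear with respect to an automorphism of
$\kappa$. Hence it holds for $S/\m^M$, and we obtain
\[
 S/\m^M=A_M\oplus I_M.
\]
Here $A_M$ is the stable image of $\varphi$, which is a $\C$-subalgebra,
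and $I_M$ is the stable kernel, which is an ideal. We have $I_1=0$.
These decompositions are compatible as $M$ varies, and their inverse
limit satisfies (1) and (2).

The ring $A\simeq S/I$ is complete local with residue field $\kappa$.
Let $\rho\colon S\to A$ be the projection.
If a fraction $a/b$ of elements of $A$ is integral over $A$, then $a=bt$
for some $t\in S$, and so $a=b\rho(t)$. Thus $A$ is normal.
Finally, if $\varphi$ is not an automorphism, then $I$ is a nonzero ideal
of the domain $S$. This gives (4).
\end{proof}

\subsection{The dimension of the closed fibre}

The closed fibre of a retraction of normal local rings can be too large.
This happens for $\C[[x,z]]\subseteq\C[[x,y,z,t]]/(xy-zt)$, for example.
We show that it does not happen for $A\subseteq S$.

\begin{rem}\label{loc:going-down}
Let $\pi\colon Y\to X$ be a finite surjective morphism of normal integral
Noetherian schemes, and let $W\subseteq X$ be closed.
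By going down and incomparability, $\pi$ preserves the codimension of
points, and $y$ is a generic point of $\pi^{-1}(W)$ if and only if
$\pi(y)$ is a generic point of $W$.
\end{rem}

We also need the uniform Chevalley lemma of Huneke, Katz and Validashti
\cite[Theorem~2.3]{HKV09}. For the complete local domain $S$, it gives an
integer $C\ge1$ such that the symbolic powers of primes satisfy
\[
 Q^{(Cn)}\subseteq\m^n
 \qquad\text{for all $Q\in\Spec S$ and all $n\ge1$}.
\]

\begin{prop}\label{loc:height}
The ideal $\sqrt{\m_AS}$ is prime, and its height is $\dim A$.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is not an automorphism.
Put $h=\height(\m_AS)$, and choose a prime $P\supseteq\m_AS$ of height $h$.
Krull's height theorem gives $h\le\dim A<\dim S$, so $P\ne\m$.
A prime of $S$ of height less than $h$ does not contain $\m_A$.
By prime avoidance in $A$, we can therefore find an ideal
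$\fa\subseteq\m_A$ with $h$ generators such that all minimal primes of
$\fa S$ have height $h$.

Put $\fa_e=\alpha^{-e}(\fa)$, so that $\varphi(\fa_{e+1})S=\fa_eS$.
By Remark~\ref{loc:going-down}, a prime $Q$ is minimal over $\fa_eS$ if
and only if $\varphi^{-1}(Q)$ is minimal over $\fa_{e+1}S$, and these two
primes have the same height.
Thus the number of minimal primes of $\fa_eS$ does not increase with $e$.
After replacing $\fa$ by some $\fa_e$, we may assume that this number is
constant.

Let $Q$ be a minimal prime of $\fa S$, and put $Q_e=(\varphi^e)^{-1}(Q)$.
By the preceding reduction, $Q$ is the only prime whose inverse image
under $\varphi^e$ is $Q_e$. We claim that
\begin{equation}\label{loc:containment}
 Q\subseteq P.
\end{equation}
Let $t\in Q$. To show that $t\in P$, we may replace $t$ by a power and
assume that $t\in\fa S_Q$. Since $\fa_e\subseteq Q_e$, we then have
$t\in\varphi^e(Q_e)S_Q$ for every $e$.

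Fix $e$, and let $D$ be the localization of the normal domain
$\varphi^e(S)$ at $\varphi^e(Q_e)$.
By the uniqueness of $Q$, the ring $S_Q$ is finite over $D$.
The minimal polynomial of $t$ over the fraction field of $D$ gives an
equation
\begin{equation}\label{loc:minimal-polynomial}
 t^r+\varphi^e(a_1)t^{r-1}+\cdots+\varphi^e(a_r)=0,\qquad a_l\in S.
\end{equation}
Let $\widetilde D$ be the integral closure of $D$ in a finite Galois
extension containing $S$.
Since $t\in\m_D\widetilde D$, all conjugates of $t$ lie in
$\m_D\widetilde D$. Hence $\varphi^e(a_l)\in\m_D^l\widetilde D\cap D$, and
so $\varphi^e(a_l)$ is integral over $\m_D^l$.
Equivalently, $a_l$ is integral over $Q_e^lS_{Q_e}$.
There is then an integer $b$ such that $a_l^{n+b}\in Q_e^{ln}S_{Q_e}$ for
all $n$. By the uniform Chevalley lemma,
\begin{equation}\label{loc:coefficients}
 a_l^{Cn+b}\in Q_e^{(Cln)}\subseteq\m^{ln}\qquad\text{for all $n\ge1$}.
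\end{equation}
Here $r$, $a_l$ and $b$ depend on $e$, but $C$ does not.

Choose a discrete valuation of $S/P$ centred at the maximal ideal, and
view it as a map $v\colon S\to\mathbb Z_{\ge0}\cup\{\infty\}$ with
$v^{-1}(\infty)=P$.
Given $M$, Lemma~\ref{loc:fitting} provides an $e$ with
$\varphi^e(\m)\subseteq\m_A+\m^M$. Since $\m_A\subseteq P$, the value of
$v$ on every element of $\varphi^e(\m)$ is at least $M$.
Apply $v\circ\varphi^e$ to \eqref{loc:coefficients}, divide by $n$, and
let $n$ tend to infinity. This gives
\[
 v(\varphi^e(a_l))\ge lM/C\qquad(1\le l\le r).
\]
Now \eqref{loc:minimal-polynomial} implies $v(t)\ge M/C$.
As $M$ is arbitrary, $t\in P$. This proves \eqref{loc:containment}.

Both $Q$ and $P$ have height $h$, so $Q=P$.
Thus $P$ is the only minimal prime of $\fa S$, and
$\sqrt{\fa S}=\sqrt{\m_AS}=P$.
In particular, $\m_A^n\subseteq\fa S$ for some $n$.
Projecting to $A$ gives $\m_A^n\subseteq\fa$.
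Since $\fa$ has $h$ generators, we conclude that $\dim A\le h$.
\end{proof}

\section{The non-pre-\texorpdfstring{$m$}{m}-Du Bois locus}\label{sec:proofs}

\subsection{Proof of the local theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main-local}]
Let $\kappa$ be an algebraic closure of $R/\m$, and let $S$ be the
completion of the corresponding strict henselization of $\widehat R$.
The map $R\to S$ is regular and $S/\m S=\kappa$. In particular, $S$ is
normal.
The endomorphism of $R/\m$ induced by $\varphi$ is finite, so it extends
to an automorphism of $\kappa$.
By functoriality of strict henselization and completion, $\varphi$ extends
to a local endomorphism of $S$ inducing this automorphism.
We denote it again by $\varphi$.
It is finite, because $\varphi(\m_S)S$ is $\m_S$-primary.
By faithful flatness $\varphi(\m_S)S\ne\m_S$, so it is not an automorphism.

Let $S=A\oplus I$ be the decomposition of Lemma~\ref{loc:fitting}, with
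projection $\rho\colon S\to A$. Fix $i\le m$ and $j>0$.
We first show that
\begin{equation}\label{pf:retract}
 \sH^{i,j}(A)=0.\tag{$*$}
\end{equation}
By Proposition~\ref{loc:height}, the prime $P=\sqrt{\m_AS}$ has height
$\dim A<\dim S$. Since $\m S=\m_S$, the prime $\mathfrak p=P\cap R$ is
different from $\m$. Hence $R_{\mathfrak p}$ is pre-$m$-Du Bois.
Let $T$ be the completion of $S_P$.
The ring $S$ is excellent, so $R_{\mathfrak p}\to T$ is regular and $T$ is
normal. Corollary~\ref{pre:ascent} gives $\sH^{i,j}(T)=0$.
Moreover, $\m_AT$ is $\m_T$-primary and $\dim T=\dim A$.
Thus \eqref{pf:retract} follows from Lemma~\ref{pre:same-dimension}.

Let $y_1,\ldots,y_s$ generate $\m$, and choose $k$ as in
Lemma~\ref{pre:finite-length}.
Let $\xi\in\sH^{i,j}(S)$. It comes from a class on a subalgebra
$B\subseteq S$ of finite type. Let $M$ be the integer attached to this
class and to $s$ and $k$ by Proposition~\ref{cont:main}.
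For large $e$, we have
\[
 \varphi^e(I)\subseteq\m_S^M=(y_1,\ldots,y_s)^MS.
\]
The homomorphisms $\varphi^e$ and $\varphi^e\circ\rho$ are therefore
congruent modulo this ideal.
By Proposition~\ref{cont:main}, the class
$\varphi^e(\xi)-\varphi^e(\rho(\xi))$ maps to zero in
$H^j(K(y^k)\otimes_S\sC^i(S))$. By the choice of $k$, it is zero.
Since $\rho(\xi)=0$ by \eqref{pf:retract}, we obtain $\varphi^e(\xi)=0$.

Lemma~\ref{pre:finite} shows that $\varphi^e$ acts injectively on
$\sH^{i,j}(S)$, so $\xi=0$.
By Lemma~\ref{pre:finite-length}, we get $\sH^{i,j}(R)\otimes_RS=0$.
Hence $\sH^{i,j}(R)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main-isolated}]
The self-map induces a finite endomorphism $\varphi$ of
$\widehat\sO_{X,x}$. If the image of the maximal ideal generated the
maximal ideal, then the self-map would be a closed embedding of an
irreducible reduced germ into itself, and so an automorphism.
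Thus Theorem~\ref{thm:main-local} applies for every $m$.
\end{proof}

\subsection{Proof of the global theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main-global}]
Put $\Sigma=\Sigma_m(X)$. For $x\in X$, the map of henselizations
$\sO^h_{X,f(x)}\to\sO^h_{X,x}$ is a finite extension of normal domains.
By Lemma~\ref{pre:finite} and Corollary~\ref{pre:ascent}(2), if
$x\notin\Sigma$, then $f(x)\notin\Sigma$.
In other words, $f^{-1}(\Sigma)\subseteq\Sigma$.
The decreasing sequence of closed sets $f^{-e}(\Sigma)$ stabilizes.
Since $f$ is surjective, it follows that $f^{-1}(\Sigma)=\Sigma$.

Let $G$ be the finite set of generic points of $\Sigma$.
Remark~\ref{loc:going-down} gives $f^{-1}(G)=G$, so $f$ permutes $G$.
Let $z\in G$ be the generic point of $Z$.
Some iterate $g$ of $f$ satisfies $g^{-1}(z)=\{z\}$, and then
$g^{-1}(Z)=Z$ by the same remark.

The map $g$ induces a finite endomorphism $\varphi$ of $R=\sO_{X,z}$.
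The punctured spectrum of $R$ is pre-$m$-Du Bois, while $R$ is not.
By Theorem~\ref{thm:main-local}, we must have $\varphi(\m_R)R=\m_R$.
Thus $g$ is unramified at $z$, and hence so is $f$.
A dominant morphism of normal varieties is \'etale wherever it is
unramified \cite[Expos\'e~I, Th\'eor\`eme~9.5]{SGA1}.
So $f$ and $g$ are \'etale at $z$.
As $z$ is the only point over $z$, we get $\deg(g|_Z)=\deg g$.
\end{proof}

\subsection{Int-amplified endomorphisms}

\begin{proof}[Proof of Corollary~\ref{cor:main-projective}]
Let $f$ be the endomorphism, and put $d=\dim X$.
Choose an ample Cartier divisor $H$ and a rational number $\lambda>1$ such
that $f^*H-\lambda H$ is ample. In particular, $f$ is finite.
Put $H_e=(f^e)^*H$. Then $H_e-\lambda^eH$ is nef for all $e\ge0$.

(1) We use a standard degree estimate; compare \cite{Men20}.
Suppose that $\Sigma_m(X)$ has an irreducible component $Z$, of dimension
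$r<d$. By Theorem~\ref{thm:main-global}, we may replace $f$ by an iterate
and assume that $f(Z)=Z$ and $\deg(f|_Z)=\deg f=\delta$.
For some $b$, the variety $Z$ is a component of a proper intersection of
$d-r$ members of $|bH|$. Therefore
\[
\begin{aligned}
 \delta^e(H^r\cdot Z)=(H_e^r\cdot Z)
 &\le b^{d-r}(H_e^r\cdot H^{d-r})\\
 &\le b^{d-r}\lambda^{-e(d-r)}(H_e^d)
 =b^{d-r}\lambda^{-e(d-r)}\delta^e(H^d).
\end{aligned}
\]
This is impossible for large $e$.

(2) By (1), the complex $\DB^i_X$ is a coherent sheaf $\mathcal E$, and we
can argue as in \cite{KTo25}.
By \cite[Corollary~1.3]{Kim25}, $\mathcal E$ is a direct summand of
$f^e_*\mathcal E$. Hence $H^j(X,\mathcal E\otimes L)$ embeds into
$H^j(X,\mathcal E\otimes(f^e)^*L)$.
For any given $n$, the class $(f^e)^*L-nH$ is nef when $e$ is large.
So the last group vanishes for large $e$, by Fujita's vanishing theorem
\cite[Theorem~1.4.35]{Laz04}.

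(3) The spectral sequence
$E_1^{i,j}=\mathbb H^j(X,\DB^i_X)\Rightarrow H^{i+j}(X,\C)$ degenerates
for every projective variety \cite{DB81}.
If $X$ has rational singularities, then
$\mathcal H^0(\DB^i_X)=\Omega^{[i]}_X$ by \cite{KS21}. Now apply (1).
\end{proof}

\section{Complete intersections}\label{sec:ci}

\subsection{Forms on a punctured neighbourhood}

\begin{notation}\label{ci:setup}
Let $X$ be a normal affine variety of dimension $d\ge3$, and let $x$ be a
closed point such that $U=X\setminus\{x\}$ is smooth.
Let $\pi\colon Y\to X$ be a resolution that is an isomorphism over $U$
and such that $E=\pi^{-1}(x)_{\red}$ is a simple normal crossing divisor.
\end{notation}

\begin{lem}\label{ci:punctured}
If $X$ is pre-$m$-Du Bois for all $m$, then
\[
 H^j(U,\Omega^i_U)\simeq H^j\bigl(E,\Omega^i_Y(\log E)|_E\bigr)
 \qquad\text{for all $i$ and $1\le j\le d-2$}.
\]
In particular, these modules are annihilated by $\m_x$.
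\end{lem}

\begin{proof}
For each $a$, there is an exact triangle
\[
 R\pi_*\Omega^a_Y(\log E)(-E)\longrightarrow\DB^a_X\longrightarrow
 \DB^a_{\{x\}}\xrightarrow{\ +1\ };
\]
see \cite[Section~7.3]{PS08}. The second map is surjective on
$\mathcal H^0$, so the hypothesis gives
\begin{equation}\label{ci:vanishing}
 H^l\bigl(Y,\Omega^a_Y(\log E)(-E)\bigr)=0
 \qquad\text{for all $a$ and all $l>0$}.
\end{equation}
By duality, $H^l_E(Y,\Omega^i_Y(\log E))$ is the Matlis dual of the stalk
at $x$ of $R^{d-l}\pi_*\Omega^{d-i}_Y(\log E)(-E)$.
It therefore vanishes for $l<d$, and
$H^j(U,\Omega^i_U)\simeq H^j(Y,\Omega^i_Y(\log E))$ for $j\le d-2$.
For $j\ge1$, restriction to $E$ is an isomorphism on the latter group,
again by \eqref{ci:vanishing}.
\end{proof}

The following proposition is close to known results on higher Du Bois
complete intersections \cite{NS95,MP22}. We give a direct proof.

\begin{prop}\label{ci:node}
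In Notation~\ref{ci:setup}, suppose that $x$ is a singular complete
intersection point and that $X$ is pre-$m$-Du Bois for all $m$.
Then $d=3$ and $x$ is an ordinary double point.
\end{prop}

\begin{proof}
After shrinking $X$, we may assume that it is defined by $c\ge1$ equations
in a smooth affine variety of dimension $n=d+c$ with trivial tangent
bundle, and that the equations have order at least two at $x$.
Their Jacobian matrix $J$ gives an exact sequence
\[
 0\longrightarrow T_U\longrightarrow\sO_U^n\xrightarrow{\ J\ }
 \sO_U^c\longrightarrow0.
\]
Since $X$ has depth at least three at $x$, we have $H^0(U,\sO_U)=\sO(X)$
and $H^1(U,\sO_U)=0$. Also $T_U\simeq\Omega^{d-1}_U$, because $\omega_X$
is trivial. Writing $(R,\m)$ for the local ring at $x$, we obtain
\begin{equation}\label{ci:cokernel}
 0\ne\Coker(J\colon R^n\to R^c)\simeq H^1(U,\Omega^{d-1}_U).
\end{equation}
By Lemma~\ref{ci:punctured}, this module is annihilated by $\m$.

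We now use the generator count of \cite[Proposition~4.1]{KT26}.
The entries of $J$ lie in $\m$, so its image is exactly $\m R^c$.
This module needs $cn$ generators, whereas $J$ has $n$ columns.
Hence $c=1$, and the partial derivatives of the single equation generate
$\m$. Its Hessian at $x$ is therefore nondegenerate, and $x$ is an
ordinary double point.

Take $\pi$ to be the blow-up of $x$, so that $E$ is a smooth quadric of
dimension $d-1$. There is an exact sequence
\[
 0\longrightarrow\Omega^{d-1}_E\longrightarrow
 \Omega^{d-1}_Y(\log E)|_E\longrightarrow\Omega^{d-2}_E\longrightarrow0,
\]
and $H^1(E,\Omega^a_E)=0$ for $a\ne1$.
If $d\ge4$, then Lemma~\ref{ci:punctured} gives
$H^1(U,\Omega^{d-1}_U)=0$, contrary to \eqref{ci:cokernel}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main-ci}]
(1) An isolated singularity is the germ of an algebraic variety
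\cite[Theorem~3.8]{Art69}, and ours is normal by Serre's criterion.
The necessity of the condition thus follows from
Corollary~\ref{cor:main-isolated} and Proposition~\ref{ci:node}.
Conversely, squaring all coordinates gives a non-invertible finite
self-map of $(\C^d,0)$, and also of $(\{xy=zt\},0)$.

(2) By Corollary~\ref{cor:main-projective}, $X$ is pre-$m$-Du Bois for
all $m$. Let $Z$ be a component of the singular locus of codimension
$d\ge3$, and cut $X$ by $\dim Z$ general hyperplanes.
The result is a normal local complete intersection of dimension $d$ with
an isolated singularity at each of its points on $Z$.
General hyperplane sections of pre-$m$-Du Bois varieties are
pre-$m$-Du Bois \cite[Theorem~A]{SVV23}.
Proposition~\ref{ci:node} now shows that $d=3$ and that these points are
ordinary double points.
\end{proof}

\begin{cor}\label{ci:hypersurface}
Let $X\subseteq\mathbb P^{d+1}$ be a hypersurface of dimension $d\ge3$
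that is smooth in codimension three. If $X$ has a surjective endomorphism
of degree greater than one, then $X$ is a hyperplane.
\end{cor}

\begin{proof}
The variety $X$ is normal, and its Picard group is generated by
$\sO_X(1)$ by the Grothendieck--Lefschetz theorem
\cite[Expos\'e~XII]{SGA2}. So the endomorphism is polarized.
By Theorem~\ref{thm:main-ci}(2), the singular locus of $X$ is empty.
Smooth hypersurfaces of degree at least three are excluded by
\cite{Bea01}, and smooth quadrics of dimension at least three are
excluded by \cite{PS89}.
\end{proof}

\end{document}
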